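\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the recovery theorem for cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luchinin, Puzynina and Rao showed that a cyclic binary word of length $n$ is determined by the set of its scattered subwords of length at most $\frac34n+4$. We give a short, self-contained proof of their theorem, with the slightly better bound $\frac34n+3$.
\end{abstract}

\section{Introduction}

How long must the scattered subwords of a word be before they determine it? For ordinary words of length $n$ and sets of subwords, the classical answer is about $n/2$ \cite[Chapter~6]{Lo}. When multiplicities are also given \cite{MMSSS}, length $O(\sqrt n)$ suffices \cite{KR} and length $\exp(\Omega(\sqrt{\log n}))$ is necessary \cite{DS}. Restricted classes of words are studied in \cite{A+}, and the cyclic shifts of a fixed word in \cite{Le}.

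Our subject is the cyclic version without multiplicities, studied by Luchinin, Puzynina and Rao \cite{LPR}.

\medskip
\textbf{Problem:} Find the least $k$ such that distinct cyclic binary words of length $n$ always have distinct sets of cyclic subwords of length at most $k$.
\medskip

Their main theorem states that $k\le\frac34n+4$, and they give examples showing that this is optimal up to an additive constant. We prove the following statement, which contains their theorem.

\begin{theorem}\label{th:main}
Let $u\ne v$ be cyclic binary words of length $n$. Then some cyclic word of length at most $\frac34n+3$ is a subword of one of them and not of the other.
\end{theorem}

The proof in \cite{LPR}, the only earlier one we know of, starts from the longest blocks of 0's. It distinguishes the ways in which these blocks can be arranged, including three families of ``special'' words, and this leads to many nested cases. We start from the short blocks instead. We cut all blocks of 0's down to a common maximal length, and raise this length for as long as the two words remain equal and periodic. The group of periods at the last such moment leaves three cases, and the hardest of them is settled by double counting.

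Several devices are taken from \cite{LPR}. These are the alignment of two words along their 1's, the exclusion of an alignment by one added block of 0's (their Proposition~4), and subwords that keep a letter from every block. The longest chain of closest blocks in our Proposition~\ref{pr:12} also comes from there (the proof of their Proposition~3). Counting with the private elements of a minimal cover, as in our Proposition~\ref{pr:count}, is a standard technique. No result of \cite{LPR} or of any other paper is assumed.

Section~2 fixes the terminology, and Section~3 contains four auxiliary propositions. Theorem~\ref{th:main} is proved in Section~4: Subsection~4.1 sets up the three cases, and Subsection~4.2 treats them.

\section{Definitions and notation}

A \emph{cyclic word} is a word over $\{0,1\}$ considered up to cyclic shift. Its \emph{subwords} are the cyclic words obtained by deleting letters, and its \emph{blocks} are its maximal runs of equal letters. A subword of exactly one of $u$ and $v$ is \emph{distinguishing}. When $u$ and $v$ have length $n$, we call such a subword \emph{short} if its length is at most $\frac34n+3$.

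A cyclic word with $m\ge1$ occurrences of 1 can be written as $\prod_{i\in\Z_m}0^{a_i}1$ with $a_i\ge0$. We call $a=(a_i)_{i\in\Z_m}$ its \emph{gap vector}. It is defined up to \emph{rotation}, that is, up to replacing $(a_i)_i$ by $(a_{i+t})_i$ for a \emph{shift} $t\in\Z_m$. A shift that leaves a vector unchanged is a \emph{period} of it. We write $|a|=\sum_i a_i$, and $a\wedge r$ for the vector with entries $\min(a_i,r)$.

\begin{definition}
Let $a,b$ be vectors indexed by $\Z_m$. A \emph{probe} of $a$ is a pair $(i,r)$ of a \emph{position} $i$ and an integer \emph{height} $r$ with $1\le r\le a_i$. It \emph{kills} the shift $t$ if $b_{i+t}<r$. A family of probes (repetitions are allowed) kills a set of shifts if each of these shifts is killed by one of its members. The \emph{weight} of a family is the sum of its heights.
\end{definition}

After \emph{exchanging} $a$ and $b$, probes are taken from $b$ and compared with $a$.

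\begin{example}
Let $a=(1,2,3,3)$ and $b=(2,1,3,3)$, with positions $0,1,2,3$. The probes $(1,2)$, $(2,3)$ and $(3,3)$ kill the sets of shifts $\{0\}$, $\{2,3\}$ and $\{1,2\}$, respectively. Accordingly, $10^210^310^31$ is a subword of the word with gap vector $a$, but not of the word with gap vector $b$.
\end{example}

\section{Preliminary observations and auxiliary statements}

In this section $u\ne v$ are cyclic words of length $n$.

\begin{proposition}\label{pr:letters}
If $u$ and $v$ have different numbers of 1's, they have a short distinguishing subword.
\end{proposition}

\begin{proof}
Let these numbers be $p>q$. Both $1^{q+1}$ and $0^{n-p+1}$ are distinguishing, and their lengths add up to at most $n+1$.
\end{proof}

\begin{proposition}\label{pr:probes}
Let $u,v$ have gap vectors $a,b$ indexed by $\Z_m$. If a family of probes of weight $W$ kills all shifts, then there is a distinguishing subword of length at most $m+W$.
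\end{proposition}

\begin{proof}
Let $c_i$ be the greatest height of a probe of the family at position $i$, or $0$ if there is none. Then $\prod_i0^{c_i}1$ is a subword of $u$. An occurrence of it in $v$ would use every 1 of $v$, so for some $t$ we would have $c_i\le b_{i+t}$ for all $i$. This shift $t$ would not be killed.
\end{proof}

For one class of words we use a different construction, which merges consecutive gaps.

\begin{proposition}\label{pr:12}
Let $u,v$ have gap vectors $a,b\in\{1,2\}^{\Z_m}$. Then they have a short distinguishing subword.
\end{proposition}

\begin{proof}
Each vector has $k=n-2m$ entries 2, and $k\ge2$ because $u\neq v$. Let $\delta$ be the least distance between two 2's of $a$ or two 2's of $b$, so that $k\delta\le m$. A \emph{chain} is a progression of positions with difference $\delta$, all holding a 2. A chain cannot return to its first position, since then $k\delta=m$ and the 2's would be equally spaced in both vectors. Let $e$ be the greatest number of terms of a chain in $a$ or $b$, so that $2\le e\le k$. We may assume that $0,\delta,\dots,(e-1)\delta$ is a chain in $a$. Put $q=(e-1)\delta+1\le m$.

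By maximality, the chains with $e$ terms in $b$ are disjoint, so there are at most $k/e$ of them. If one starts at $t$, then $a_i=b_{i+t}$ for $0\le i<q$. Since $|a|=|b|$ and $u\ne v$, we can choose $i$ with $q\le i<m$, $a_i=2$ and $b_{i+t}=1$. Set $c_i=2$ for the chosen indices and $c_i=0$ for the others. Then
\[
w=0^{q+e}1\prod_{i=q}^{m-1}0^{c_i}1
\]
is a subword of $u$.

An occurrence of $w$ in $v$ would omit exactly $q-1$ letters 1. Any $q-1$ consecutive entries of $b$ have sum less than $q+e$, so all the omitted 1's lie inside the occurrence of $0^{q+e}$. This block therefore occupies $q$ consecutive gaps $t,\dots,t+q-1$, which contain $e$ entries 2. So a chain with $e$ terms starts at $t$, and $c_i\le b_{i+t}$ for all $q\le i<m$, contrary to the choice of $c$. Thus $w$ is distinguishing. As $(e-2)(k-e)\ge0$ and $k\le m$,
\[
|w|\le m+1+e+\tfrac{2k}{e}\le m+k+3\le\tfrac34n+3. \qedhere
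\]
\end{proof}

The last proposition is the double count.

\begin{proposition}\label{pr:count}
Let $E,F,S,T\subseteq\Z_K$, where $f=|F|\ge2$, $|E|\le f$, and $S$ is nonempty and disjoint from $E$. Suppose that $F-t\subseteq E$ for all $t\in T$, and that there are distinct elements $t_i\notin T$, one for each $i\in S$, with $(F-t_i)\cap S\subseteq\{i\}$. Then $s=|S|+|T|$ satisfies
\[
3s-|T|\le 2K-f+2\qquad\text{and}\qquad 4s\le3K.
\]
\end{proposition}

\begin{proof}
Put $X=K-s$. Every element of $\Z_K$ belongs to $F-t$ for exactly $f$ values of $t$. Counting these incidences outside $S$ gives $f(K-|S|)\ge(f-1)|S|+f|T|$, that is, $fX\ge(f-1)|S|$. For a fixed $i\in S$, none of the $f$ values $t$ with $i\in F-t$ lies in $T$ or equals $t_{i'}$ with $i'\ne i$. Hence $X\ge f-1$, and
\[
|S|\le X+\frac{X}{f-1}=2X-\frac{X}{f-1}(f-2)\le 2X-f+2 .
\]
This is the first inequality.

It also gives $s\le2X+2-(f-|T|)$. Here $|T|\le f$, because $T\subseteq p-E$ for any $p\in F$. So $s>3X$ would force $X=1$ and $|T|=f$, and then $f=2$, $s=4$, $K=5$. We would have $F-t=E$ for two values of $t$, which is impossible for a two-element subset of $\Z_5$. Thus $s\le 3X$, which is the second inequality.
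\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Notation and general structure of the proof}

By Proposition~\ref{pr:letters} we may assume that $u$ and $v$ both have $m$ letters 1 and $N$ letters 0. By symmetry between the letters we take $m\le N$. Since $u\ne v$, we have $m\ge2$. Let $a,b$ be the gap vectors.

Let $h\ge1$ be the least integer for which $a\wedge h$ is not a rotation of $b\wedge h$. After rotating $b$, and exchanging $u$ and $v$ if necessary,
\[
a\wedge(h-1)=b\wedge(h-1),\qquad |a\wedge h|\ge|b\wedge h|.
\]
We use the following notation.
\begin{itemize}
\item $J$ is the largest integer with $0\le J<h$ such that $a\wedge J$ has a nonzero period. It exists because $a\wedge0$ has one.
\item $g=a\wedge J=b\wedge J$, the group of periods of $g$ is $H$, and $K=|H|\ge2$.
\item $Y=N-|g|$. This is the number of pairs $(i,r)$ with $J<r\le b_i$.
\item A coset of $H$ is \emph{active} if $a$ or $b$ exceeds $J$ somewhere on it, and $\gamma\ge1$ is the number of active cosets. On an active coset $g$ is equal to $J$.
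\end{itemize}

Two facts will be used repeatedly.
\begin{itemize}
\item[(A)] \emph{There is a probe $(i_0,h)$ with $b_{i_0}=h-1$; it kills the shift $0$. Moreover, $b$ has an entry at least $h$.}
\item[(B)] \emph{Every nonzero $t\in H$ is killed by a probe of height $J+1$.}
\end{itemize}
The first part of (A) holds because $a\wedge h$ differs from $b\wedge h$ and has at least the same sum. For the second part, $b_i>a_i$ for some $i$, and $a\wedge(h-1)=b\wedge(h-1)$ then forces $b_i\ge h$.

For (B), compare $a\wedge(J+1)$ with the rotation of $b\wedge(J+1)$ by $t$. They differ, by the choice of $h$ if $h=J+1$ and by the choice of $J$ otherwise. The first has at least the sum of the second, so it is larger at some position $i$. Since $g_i=g_{i+t}$, this means $a_i>J=b_{i+t}$.

\medskip
When $\gamma=1$ and $J\ge1$, the vectors $a$ and $b$ coincide with the periodic vector $g$ outside the active coset. In this case we write
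\begin{equation}\label{eq:form}
u=\prod_{i\in\Z_K}0^{\alpha_i}z,\qquad v=\prod_{i\in\Z_K}0^{\beta_i}z,\qquad M=|\alpha|=|\beta|=KJ+Y,
\end{equation}
where $\alpha,\beta$ are the restrictions of $a,b$ to that coset. All their entries are at least $J$. The word $z$ begins and ends with 1 and does not contain $J+1$ consecutive 0's. We identify $H$ with $\Z_K$. Probes of height greater than $J$ lie in the active coset, so (A) and (B) also hold for $\alpha,\beta$.

\medskip
The three cases of the proof are:
\begin{itemize}
\item $J=0$ or $\gamma\ge2$ (Lemma~\ref{l:half});
\item $\gamma=1$ and $J=1$ (Lemma~\ref{l:one});
\item $\gamma=1$ and $J\ge2$ (Lemma~\ref{l:two}).
\end{itemize}
Lemma~\ref{l:anchor} is used in the first two cases, and Lemma~\ref{l:words} in the last two.

\subsection{Lemmas constituting the proof}

\begin{lemma}\label{l:anchor}
Suppose that $\gamma\ge2$ or that some entry of $a$ or $b$ exceeds $J+1$. Then, possibly after exchanging $a$ and $b$, the set $H$ is killed by a family of $s$ probes of heights greater than $J$, whose size $s$ and weight $W$ satisfy
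\[
s\le\min\left(K,\tfrac Y2+1\right),\qquad W\le sJ+\tfrac Y2+2 .
\]
\end{lemma}

\begin{proof}
First let $d=h-J-1$ be positive. Take the probe $(i_0,h)$, and kill each of the $q\le K-1$ surviving shifts of $H$ by (B). The vector $b$ has at least $\max(q,1)$ entries that are at least $h$, as well as the entry $b_{i_0}=h-1$. Hence
\[
Y\ge(d+1)\max(q,1)+d\ge2q+2d-1 .
\]
Since $s=q+1$ and $W=sJ+q+d+1$, both bounds follow.

Now let $h=J+1$, so that every shift in $H$ is killed by a probe of height $J+1$. By hypothesis there are two distinct pairs $(\Omega,r)$, with $\Omega$ a coset of $H$ and $r\in\{J+1,J+2\}$, such that $a$ or $b$ reaches $r$ on $\Omega$. If, for one of the pairs, only one of the vectors does so, then a single probe of that vector, of height $r$, kills $H$.

Otherwise count, for each of the two pairs, the positions $i\in\Omega$ with $b_i\ge r$. The two counts add up to at most $Y$, so one of them is some $q\le Y/2$. For that pair, a probe of $a$ of height $r$ in $\Omega$ leaves $q$ shifts of $H$. Kill each of them with a probe of height $J+1$, and discard the first probe if $q=K$. Then $s\le\min(K,q+1)$ and $W\le s(J+1)+1$.
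\end{proof}

\begin{lemma}\label{l:half}
If $J=0$ or $\gamma\ge2$, there is a short distinguishing subword.
\end{lemma}

\begin{proof}
Since $m+\frac N2\le\frac34n$, by Proposition~\ref{pr:probes} it is enough to kill all shifts with weight at most $\frac N2+3$. If $J=0$, then $H=\Z_m$ and $Y=N$. Some entry exceeds 1, because $N\ge m$ and $a\ne b$, so Lemma~\ref{l:anchor} gives such a family.

Let $\gamma\ge2$. Then $g$ is not constant. Let $J'$ be its largest entry below $J$, and note that
\[
N\ge K(\gamma J+J')+Y .
\]
Take the family of Lemma~\ref{l:anchor}. Any one of its probes $(i,r)$ lies in an active coset and kills all $t$ for which $i+t$ is not in an active coset. So the surviving shifts lie in $\gamma-1$ cosets $t+H$ other than $H$. For each of them $t$ is not a period of $g$, so $g_{p}>g_{p+t}$ for some $p$. The probe $(p,g_{p+t}+1)$ then kills the whole coset $t+H$, and its height is at most $J'+1$. We add these $\gamma-1$ probes. As $K\ge2$ and $J'+1\le J$, twice the total weight is at most
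\[
2KJ+Y+4+2(\gamma-1)(J'+1)\le 2KJ+Y+4+K(\gamma-2)J+KJ'+2\le N+6. \qedhere
\]
\end{proof}

From now on $\gamma=1$ and $J\ge1$, and we use the notation \eqref{eq:form}.

\begin{lemma}\label{l:words}
Suppose that, possibly after exchanging $\alpha$ and $\beta$, all shifts in $\Z_K$ are killed by $s$ probes of $\alpha$ of total weight $W$, where
\begin{equation}\label{eq:goal}
4W\le3M-K+12,\qquad 4(W-s)\le3M-2K+12 .
\end{equation}
Then there is a short distinguishing subword.
\end{lemma}

\begin{proof}
Define $c_i$ for $i\in\Z_K$ as in Proposition~\ref{pr:probes}. Since all entries of $\beta$ are at least $J$, some $c_i$ exceeds $J$. Let $z$ have $z_0$ letters 0 and $z_1$ letters 1, so that $n=M+K(z_0+z_1)$. Let $\bar z$ be obtained from $z$ by shortening each run to one letter, so that $|\bar z|\le2z_0+1$. Consider the following subwords of $u$:
\[
w_1=\prod_{i\in\Z_K}0^{c_i}1^{z_1},\qquad w_2=\prod_{i\in\Z_K}0^{\max(c_i,1)}\bar z .
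\]
The word $w_1$ has as many 1's as $v$, and $w_2$ has as many blocks as $v$. An occurrence of $w_1$ (respectively $w_2$) in $v$ therefore matches the 1's (respectively the blocks) bijectively and in cyclic order. A block $0^{c_i}$ with $c_i>J$ can only go into one of the blocks $0^{\beta_{i+t}}$. This determines the whole matching and gives $c_{i'}\le\beta_{i'+t}$ for all $i'$, although $t$ is killed. So both words are distinguishing.

If $z_1\le3z_0+1$, then
\[
4|w_1|\le4W+4Kz_1\le3M+K(4z_1-1)+12\le3n+12 .
\]
Otherwise $z_0+z_1\ge4z_0+2$, and
\[
4|w_2|\le4(W-s)+4K(2z_0+2)\le3M+K(8z_0+6)+12\le3n+12. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:one}
If $\gamma=1$ and $J=1$, there is a short distinguishing subword.
\end{lemma}

\begin{proof}
Here $M=K+Y$. If some entry exceeds 2, Lemma~\ref{l:anchor} gives $W-s\le\frac Y2+2$ and $2s\le K+\frac Y2+1$. These imply \eqref{eq:goal}, and Lemma~\ref{l:words} applies.

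Otherwise $\alpha$ and $\beta$ have entries in $\{1,2\}$, and $Y<K$ because $\alpha\ne\beta$. Thus $|g|\le m\le N<|g|+K$. Both $|g|$ and $m$ are multiples of $K$, so $|g|=m$ and all entries of $g$ equal 1. Now Proposition~\ref{pr:12} applies.
\end{proof}

\begin{lemma}\label{l:two}
If $\gamma=1$ and $J\ge2$, there is a short distinguishing subword.
\end{lemma}

\begin{proof}
We construct a family as in Lemma~\ref{l:words}. Note that the second inequality of \eqref{eq:goal} follows from the first when $4s\ge K$.

If $K=2$, then up to rotation and exchange $\alpha=(p,q')$ and $\beta=(p',q)$ with $p<p'\le q<q'$. We can use either one probe of $\alpha$ of height $q+1$, or two probes of $\beta$ of height $p+1$. Since $2(q+1)+(2p+2)\le2M+2$, one of the two families has weight at most $\frac{2M+2}3$, which suffices.

Let $K\ge3$, and let $\theta$ be the least integer such that $\alpha$ or $\beta$ has two entries below $\theta$. Then $\theta\ge J+1\ge3$, and each of the two vectors has at most one entry below $\theta-1$. If $\alpha$ has more entries below $\theta$ than $\beta$ does, we exchange the vectors. This cannot happen when $h>\theta$, since then $\alpha\wedge\theta=\beta\wedge\theta$. Put
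\[
E=\{i:\alpha_i<\theta\},\qquad F=\{i:\beta_i<\theta\},\qquad f=|F|\ge\max(2,|E|).
\]
We have $E\ne\Z_K$. Otherwise each vector would equal $\theta-1$ at all positions but at most one, and having equal sums they would be rotations of each other.

Write $\min\beta=\theta-1-\Delta$, so that $0\le\Delta\le\theta-3$, and put $d=\max(h-\theta,0)$. If $d>0$, then by (A) the vector $\beta$ has an entry $\theta+d-1$ and another entry at least $\theta+d$. So in all cases
\begin{equation}\label{eq:M}
M\ge K\theta-f-\Delta+2d-1 .
\end{equation}

\emph{Choice of the probes.} Call \emph{heavy} the probes $(i,\theta)$ with $i\notin E$, together with $(i_0,h)$ if $h>\theta$. Call a probe \emph{light} if $\Delta\ge1$ and its height is $\theta-\Delta$. Let $T$ be the set of shifts killed by no heavy probe, and let $S$ be an inclusion-minimal family of heavy probes that kills all other shifts. The probes of $S$ have distinct positions, and we identify them with their positions. Each of them has a \emph{private} shift, killed by no other probe of $S$.

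For $t\in T$ we have $F-t\subseteq E$. In particular $|E|=f$, so the vectors were not exchanged, and $t$ is killed by a probe from (A) or (B). This probe is not heavy, so its height is less than $\theta$. The entry of $\beta$ that it exceeds is then below $\theta-1$, and so is the minimum of $\beta$. Hence $\Delta\ge1$, and $t$ is killed by a light probe.

Add to $S$ one light probe for each $t\in T$. The resulting family kills all shifts. It has $s$ probes, of which $\tau=|T|$ are light. Proposition~\ref{pr:count}, applied with private shifts as the $t_i$, gives the last two of the inequalities
\begin{equation}\label{eq:s}
W\le s\theta-\tau\Delta+d,\qquad 3s-\tau\le2K-f+2,\qquad 4s\le3K .
\end{equation}

\emph{Two adjustments.} First we arrange, keeping \eqref{eq:s}, that
\begin{equation}\label{eq:alt}
\tau\ge1,\quad\text{or}\quad\Delta=0,\quad\text{or}\quad2s\le K .
\end{equation}
Suppose that $\tau=0$ and $\Delta\ge1$. A shift is killed by a light probe unless it places the minimum of $\beta$ opposite an entry of $\alpha$ below $\theta-1$. There is at most one such exceptional shift. Fix a probe $P\in S$ that kills it, or any $P\in S$ if there is none. If another probe of $S$ has only one private shift, replace it by a light probe killing that shift; now $\tau=1$. Otherwise $P$ kills at least $f\ge2$ shifts and every other probe has at least two private shifts, so $2s\le K$.

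Second, if $4s<K$, we add probes of height 1 until $s=\lceil K/4\rceil$, leaving $\tau$ unchanged. This preserves \eqref{eq:s} and \eqref{eq:alt}, because $3\lceil K/4\rceil\le K+2$ and $2\lceil K/4\rceil\le K$. It now remains to prove the first inequality of \eqref{eq:goal}.

\emph{The estimate.} We have
\[
(3K-4s)(\theta-3)+(4\tau-3)\Delta\ge4\tau-3 .
\]
Indeed, if $\tau\ge1$, then $\Delta\ge1$. If $\tau=0$, then by \eqref{eq:alt} either $\Delta=0$, or $3K-4s\ge K\ge3$ and we use $\Delta\le\theta-3$. Together with \eqref{eq:M} and \eqref{eq:s}, this yields
\begin{align*}
3M-4W&\ge(3K-4s)\theta+(4\tau-3)\Delta-3f-3\\
&\ge9K-4(3s-\tau)-3f-6\\
&\ge K+f-14\ \ge\ K-12. \qedhere
\end{align*}
\end{proof}

Lemmas~\ref{l:half}, \ref{l:one} and \ref{l:two} cover all values of $\gamma$ and $J$, so Theorem~\ref{th:main} is proved.

\section{Conclusions}

We have reproved the recovery theorem of \cite{LPR} and lowered its additive constant from $4$ to $3$. By \cite[Proposition~1]{LPR}, there are pairs of words of length $n\equiv1\pmod4$ that require distinguishing subwords of length $\frac34n+\frac54$. The best constant valid for all $n$ therefore lies between $\frac54$ and $3$. The present argument does not determine the exact value of $k$ for each $n$, a question raised in \cite{LPR}.

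\begin{thebibliography}{9}

\bibitem{A+} K.~Angal, R.~Ascoli, S.~X.~He, X.~He, L.~Post, A.~Oke Soe, O.~Zhukova, Deck reconstruction for restricted word classes, arXiv:2610.41110 (2026).

\bibitem{DS} M.~Dud\'ik, L.~J.~Schulman, Reconstruction from subsequences, \emph{J. Combin. Theory Ser. A} 103 (2003), 337--348.

\bibitem{KR} I.~Krasikov, Y.~Roditty, On a reconstruction problem for sequences, \emph{J. Combin. Theory Ser. A} 77 (1997), 344--348.

\bibitem{Le} V.~K.~Leont'ev, Reconstruction of cyclic words from their fragments, \emph{Problems Inform. Transmission} 48 (2012), 193--197.

\bibitem{Lo} M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{LPR} S.~Luchinin, S.~Puzynina, M.~Rao, Recovery of cyclic words by their subwords, arXiv:2412.03289 (2024).

\bibitem{MMSSS} B.~Manvel, A.~Meyerowitz, A.~Schwenk, K.~Smith, P.~Stockmeyer, Reconstruction of sequences, \emph{Discrete Math.} 94 (1991), 209--219.

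\end{thebibliography}

\end{document}
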